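\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\title[Marked length spectrum rigidity with cone points]{A short proof of marked length spectrum rigidity for surfaces with cone points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{abstract}
We give a short proof of Constantine's theorem that a nonpositively curved surface with cone angles $>2\pi$ is determined by its marked length spectrum among cone metrics without conjugate points. The isometry is built in one step, without distinguishing cone points, negatively curved points and flat regions. The original hypothesis that strips have zero volume is not needed.
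\end{abstract}

\maketitle

\section{Introduction}

A metric $g$ on a closed manifold $M$ assigns to each $\gamma\in\pi_1(M)$ the length $l_g(\gamma)$ of a shortest loop in its free homotopy class. The function $l_g$ is the \emph{marked length spectrum} of $g$, and the basic problem about it is the following.

\begin{ques}
Within which classes of metrics can $g$ be recovered from $l_g$?
\end{ques}

Our subject is the answer given by Constantine \cite{Con} for singular surfaces. Let $S$ be a closed, connected, oriented surface. A \emph{cone metric} on $S$ is a Riemannian metric on the complement of a finite set $P$, such that around each point of $P$ there are geodesic polar coordinates $(r,\varphi)\in(0,r_0)\times\R/\alpha\mathbb Z$ in which
\begin{equation}\label{eq:cone}
g=dr^2+f(r,\varphi)^2d\varphi^2,\qquad f\to0\ \text{ and }\ f_r\to1\ \text{ uniformly as } r\to0,
\end{equation}
with cone angle $\alpha>2\pi$. (The local model is left implicit in \cite{Con}; see \cite{Tro} on such coordinates. We do not assume that the curvature is bounded near $P$.) As in \cite{Con}, $\mathscr M_{ncpc}(S)$ is the set of cone metrics without conjugate points on $S\setminus P$, and $\mathscr M_{npc}(S)$ is the subset of those with nonpositive curvature on $S\setminus P$.

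\begin{theorem}\label{main}
Suppose that $S$ has genus at least $2$. If $g_1\in\mathscr M_{ncpc}(S)$ and $g_2\in\mathscr M_{npc}(S)$ satisfy $l_{g_1}=l_{g_2}$, then there is an isometry $(S,g_1)\to(S,g_2)$ isotopic to the identity.
\end{theorem}

Constantine proves this under the further assumption that the vectors tangent to strips of $g_1$-geodesics have zero volume. We make no such assumption.

By Gauss--Bonnet, $\mathscr M_{npc}(S)$ is empty for the sphere and consists of smooth flat metrics for the torus. A flat torus is determined by the lengths of its lattice vectors, so we also recover the corollary in \cite{Con}.

\begin{corollary}
In any genus, two metrics in $\mathscr M_{npc}(S)$ with the same marked length spectrum differ by an isometry isotopic to the identity.
\end{corollary}

The rigidity problem goes back to Burns and Katok \cite{BK}. Otal \cite{Ota} and Croke \cite{Cro} solved it for negatively curved surfaces, and the smooth case of Theorem \ref{main} is due to Croke, Fathi and Feldman \cite{CFF}, following Fathi \cite{Fat}. Guillarmou, Lefeuvre and Paternain \cite{GLP} have since treated smooth Anosov surfaces.

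Cone points were allowed by Hersonsky and Paulin \cite{HP} in negative curvature, and by Duchin, Leininger and Rafi \cite{DLR} and Bankovic and Leininger \cite{BL} for flat metrics. The proof in \cite{Con} combines these works. It locates the cone points by the method of \cite{BL} and runs Otal's argument to compare angles. It then builds the isometry on the cone points, on the set of negative curvature, and finally on the triangles of a triangulation.

We keep Otal's framework: Liouville currents, Crofton's formula, and the averaging of angles against a convex function. Three things make the proof shorter.
\begin{itemize}
\item The cone points are never located. Equality of the currents already matches almost every nonsingular geodesic of $g_1$ with one of $g_2$ (\S\ref{sec:strips}).
\item One explicit convex function, $|\log\tan(\theta/2)|$, shows that this matching preserves angles (\S\ref{sec:angles}). It replaces Otal's lemma on superadditive functions \cite[Lemme 8]{Ota}.
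\item Along almost every geodesic, the matching moves all crossing points by one translation (\S\ref{sec:isometry}). This gives the whole isometry at once.
\end{itemize}
Finamore and Leguil \cite{FL}, who adapt Otal's argument to surfaces arising from billiards, also use the product measure on crossing pairs and recover an isometry from the positions of crossings. Like \cite{CFF} and \cite{Con}, they first construct it on the set that carries the curvature.

Beyond textbook material, we quote only Otal's theorem that a geodesic current is determined by its intersection numbers (Theorem \ref{thm:otal}), which \cite{Con} also quotes. No rigidity theorem is assumed.

\section{Geodesics without conjugate points}\label{sec:geodesics}

From now on $S$ has genus at least $2$. Let $X$ be the universal cover $\tilde S$, with the lift of a metric in $\mathscr M_{ncpc}(S)$. Points other than cone points are \emph{regular}. A \emph{geodesic} is a unit speed path that solves the geodesic equation at regular points and makes an angle of at least $\pi$ on both sides at each cone point it passes through. Geodesics can be prolonged indefinitely, and they branch only at cone points. A \emph{segment} is a shortest path.

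This section proves Hadamard's theorem for $X$ (compare \cite[\S2]{Con}). The result is standard if the curvature is nonpositive or if there are no cone points, and a reader content with those cases can pass to \S\ref{sec:currents}.

\begin{prop}\label{prop:hadamard}
Any two points of $X$ are joined by exactly one geodesic, and it is a segment.
\end{prop}

We start at a cone point, using the local planar coordinate $w=re^{i\varphi}$.

\begin{lem}\label{lem:local}
\begin{enumerate}
\item Geodesics reach a cone point only along radii. Inside $\{r<\delta\}$, the direction of a nonradial geodesic in the $w$-plane varies by an amount that tends to $0$ with $\delta$, uniformly in the geodesic.
\item Prolong a radius through regular points. The solution $f$ of the Jacobi equation along it has no zero.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\psi$ is the angle from $\partial_r$ to a geodesic, then
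\[
\dot r=\cos\psi,\qquad f\dot\varphi=\sin\psi,\qquad \dot\psi=-f_r\dot\varphi .
\]
For a nonradial geodesic we may assume that $\psi\in(0,\pi)$, so $\psi$ decreases. Hence $\varphi+\psi$ varies by at most $\pi\sup|1-1/f_r|$. Since $f/r\to1$, the direction in the $w$-plane is $\varphi+\psi+o(1)$, which proves the second claim. If the geodesic reached $r=0$ at time $t_1$, then $\psi>\pi/2$ on the way, so $\sin\psi$ would increase and $\dot\varphi\ge c/(t_1-t)$ for some $c>0$. But $\varphi$ has bounded variation.

(2) Suppose that $r_1$ is the first zero, and take a nonzero solution $u$ that vanishes slightly beyond $r_1$. As there are no conjugate points, $u\neq0$ on $(0,r_1]$. But $(u/f)'$ is a nonzero constant times $f^{-2}$, whose integral diverges at both ends of $(0,r_1)$. So $u/f$ takes the value $0$, a contradiction.
\end{proof}

A corner of angle less than $\pi$ between two radii can be cut, because $f/r\to1$. So locally shortest paths are geodesics. The next lemma is a one-sided version of the classical field of extremals.

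\begin{lem}\label{lem:field}
Let $\rho$ be an embedded geodesic arc with regular endpoints, starting at $x$, whose left angle is $\pi$ at every cone point. Let $\rho_s$ be the geodesic leaving $x$ at angle $s$ to the left of $\rho$. For small $s>0$, the $\rho_s$ avoid the cone points and foliate a thin region along the left side of $\rho$.
\end{lem}

\begin{proof}
Fill the left side of $\rho\setminus\{x\}$ with short transversals. Near a cone point, let $\rho$ be the real axis of the $w$-plane and take the transversals vertical. The Jacobi field $\partial_s\rho_s$ has no zero after $x$. So, as long as the $\rho_s$ avoid cone points and cross the transversals transversally, their crossing points move strictly to the left as $s$ increases. It therefore suffices to show that the $\rho_s$ avoid cone points and converge to $\rho$, in position and direction, as $s\to0$.

Suppose inductively that this holds until shortly before a cone point $\zeta$. By Lemma \ref{lem:local}(1), for small $s$ the $\rho_s$ are nearly horizontal graphs over an interval $-\delta\le\operatorname{Re}w<0$. They increase with $s$ and tend to the axis as $s\to0$, so they lie above it. If one of them ran into $\zeta$, so would all those with smaller $s$. These would be radii near $\zeta$, so $\partial_s\rho_s$ would be a nonzero multiple of $f$ vanishing at $x$, contrary to Lemma \ref{lem:local}(2). Thus they all pass above $\zeta$. By Lemma \ref{lem:local}(1) again, beyond $\zeta$ they converge to the radius at left angle $\pi$, which is $\rho$.
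\end{proof}

\begin{lem}\label{lem:return}
Let $\sigma\colon[0,L]\to X$ be an embedded geodesic. Let $\tau_n\colon[0,L_n]\to X$ be geodesics with $L_n\le L$, $\tau_n(0)=\sigma(0)$ and $\max_t d(\tau_n(t),\sigma(t))\to0$. For large $n$, $\tau_n$ does not return to $\sigma$ after leaving it.
\end{lem}

\begin{proof}
Otherwise we may assume that all the $\tau_n$ return, and that they all leave at the same point $z$, which is $\sigma(0)$ or a cone point. Say they leave to the left; the angles at which they leave tend to $0$. Let $\rho$ be the geodesic through $z$ that leaves $z$ along $\sigma$ and has left angle $\pi$ at every cone point. Start $\rho$ just before $z$. Stop it just after it branches from $\sigma$, necessarily to the left, or else just after the end of $\sigma$.

Lemma \ref{lem:field} gives a thin open region $U$ on the left of $\rho$, disjoint from $\sigma$ and foliated by the $\rho_s$. For large $n$, $\tau_n$ enters $U$ at $z$. Since it stays close to $\sigma$, it can exit only through $\rho$. It is not a leaf, so it is nowhere tangent to a leaf, and hence $s$ increases strictly along it. It therefore stays in $U$, a contradiction.
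\end{proof}

We finish by shrinking bigons, as in the argument of Poincar\'e and Myers that the cut locus of a simply connected surface ends at conjugate points \cite{Mye}.

\begin{proof}[Proof of Proposition \ref{prop:hadamard}]
Suppose that a geodesic $c$ from $z$ is a segment up to time $t_0$ and no further. Then
\begin{equation}\label{eq:second}
\text{a second segment joins $z$ to $c(t_0)$.}
\end{equation}
Indeed, segments from $z$ to $c(t_0+1/n)$ leave the embedded arc $c[0,t_0+\epsilon]$ and return to it. By Lemma \ref{lem:return}, none of their limits is $c[0,t_0]$. So it is enough to show that segments are unique.

A \emph{bigon at $z$} is a closed disc bounded by two segments from $z$ with a common endpoint. Distinct segments with the same endpoints bound a bigon, from the point where they separate to their next meeting. If bigons exist, choose $z$ and a bigon $D$ at $z$ with as few cone points in $D\setminus\{z\}$ as possible. Then
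\begin{equation}\label{eq:directions}
\text{segments in $D$ from $z$ are determined by their endpoint and initial direction.}
\end{equation}
For otherwise two of them would separate at a cone point $z'$ and bound a bigon at $z'$ inside $D\setminus\{z\}$.

Follow a geodesic that bisects the angle of $D$ at $z$, until it meets $\partial D$ or ceases to minimize. A second segment in $D$ joins $z$ to the point reached. In the first case, use a side of $D$. In the second, use \eqref{eq:second}, and replace the new segment up to its last point on $\partial D$ by part of a side. By \eqref{eq:directions}, the two segments bound a bigon at $z$, contained in $D$, with at most half the angle. Repeating gives nested bigons $D_n$ at $z$ whose angles tend to $0$.

The sides of $D_n$ have length bounded below, since radii from $z$ do not meet near $z$. Along a subsequence they converge, and by \eqref{eq:directions} both converge to the same segment $\sigma\subset\bigcap_nD_n$. Passing to a further subsequence, and exchanging left and right if necessary, we may assume that the left side of each $D_n$ leaves $\sigma$ at $z$, to the left. Prolong $\sigma$ slightly to an embedded geodesic $\sigma^+$, making left angle $\pi$ at the end $q$ of $\sigma$.

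By Lemma \ref{lem:return}, for large $n$ the left side of $D_n$ ends strictly to the left of $\sigma^+$. The right side cannot branch to the left of $\sigma^+$ before $q$, because $\sigma\subset D_n$. It cannot do so at or after $q$, by the choice of $\sigma^+$. By Lemma \ref{lem:return}, it ends on $\sigma^+$ or to its right. This is absurd, since the two sides end at the same point.
\end{proof}

\section{Geodesic currents and the Liouville current}\label{sec:currents}

A \emph{line} is a complete oriented geodesic in $X$ that meets no cone point. By Proposition \ref{prop:hadamard}, a line meets any geodesic not contained in it at most once, and then transversally. We say that $m$ crosses $\ell$ \emph{positively} if it passes from the right of $\ell$ to the left. In that case $\angle(\ell,m)\in(0,\pi)$ denotes the angle from $\ell$ to $m$.

Let $\Gamma=\pi_1(S)$. The space $X$ is equivariantly quasi-isometric to the hyperbolic plane. So it is Gromov hyperbolic, and it is compactified by a circle $\partial^\infty\tilde S$ that does not depend on the metric \cite[III.H]{BH}. Let $\mathscr G$ be the space of ordered pairs of distinct points of this circle. Each line $\ell$ has a pair of endpoints $\partial\ell\in\mathscr G$. We will use the following observation repeatedly.
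\begin{itemize}
\item[$(*)$] If two lines have four distinct endpoints, the cyclic order of the endpoints determines whether the lines cross. It also determines the direction of the crossing or, if there is none, on which side of each line the other lies.
\end{itemize}

\begin{defn}[see \cite{Bon}]
A \emph{geodesic current} is a Radon measure $\mu$ on $\mathscr G$ invariant under $\Gamma$ and under reversal. For $\gamma\in\Gamma\setminus\{1\}$, the \emph{intersection number} $i(\mu,\gamma)$ is the measure of a fundamental domain for $\langle\gamma\rangle$ acting on the pairs that separate the two fixed points of $\gamma$.
\end{defn}

\begin{thm}[Otal {\cite[Th\'eor\`eme 2]{Ota}}]\label{thm:otal}
Two geodesic currents with the same intersection number with every $\gamma\in\Gamma\setminus\{1\}$ are equal.
\end{thm}

From a regular point, only countably many directions lead to a cone point. So almost every unit vector $v$ is tangent to a line $\ell_v$. The Liouville volume $dv$ is invariant under the geodesic flow, and therefore factors as $dv=dt\,d\lambda$. Here $t$ is arclength and $\lambda$ is a measure on the set $\mathscr L$ of lines, invariant under $\Gamma$ and reversal. On the lines crossing a geodesic positively at arclength $t$ and angle $\theta$, the usual local computation \cite{San} gives
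\begin{equation}\label{eq:liouville}
d\lambda=\sin\theta\,d\theta\,dt .
\end{equation}
Let $H(x)$ be the set of lines that have the point $x$ on their left. Integrating \eqref{eq:liouville} along the segment from $x$ to $y$ gives Crofton's formula
\begin{equation}\label{eq:crofton}
\lambda\bigl(H(x)\mathbin{\triangle}H(y)\bigr)=4\,d(x,y).
\end{equation}

The lines meeting a ball have finite measure, since each spends time at least $1$ in a larger ball of finite area. By hyperbolicity, the lines with endpoints in a given compact subset of $\mathscr G$ all meet one ball. Thus $L_g=\partial_*\lambda$ is a geodesic current, the \emph{Liouville current} of the metric $g$.

\begin{prop}\label{prop:currents}
If $g_1,g_2\in\mathscr M_{ncpc}(S)$ and $l_{g_1}=l_{g_2}$, then $L_{g_1}=L_{g_2}$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:otal}, it suffices to show that $i(L_g,\gamma)=4l_g(\gamma)$. A shortest loop in the class of $\gamma$ lifts to a $\gamma$-invariant geodesic $A$. The lines crossing one period $[x,\gamma x)$ of $A$ form a fundamental domain for the lines crossing $A$, and they have measure $4l_g(\gamma)$ by \eqref{eq:liouville}. Among lines sharing no endpoint with $A$, those that cross $A$ are exactly those whose endpoints separate the fixed points of $\gamma$.

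It remains to discard the lines that share an endpoint with $A$. Let $E$ be the set of lines crossing $[x,\gamma x)$ that have the attracting point of $\gamma$ as an endpoint. They follow $A$ towards that point at uniformly bounded distance. So the disjoint sets $\gamma^{-n}E$, $n\ge0$, consist of lines meeting one fixed ball, which forces $\lambda(E)=0$. The repelling point is handled in the same way.
\end{proof}

\section{Flat strips and the correspondence of lines}\label{sec:strips}

Now let $g_1,g_2$ be as in Theorem \ref{main}. A subscript $i$ marks the objects belonging to $g_i$.

It is classical that $X_2$ is $\mathrm{CAT}(0)$. (A neighborhood of a cone point is obtained from thin convex sectors by Reshetnyak gluing, first into two sectors of angle $>\pi$ and then along their boundary radii. The Cartan--Hadamard theorem then applies. See \cite[II.11.1, II.4.1]{BH}.) We use these standard consequences \cite[II.2.9, II.9.3, II.2.13, II.8.2]{BH}.
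\begin{itemize}
\item[(a)] The angles of a triangle sum to at most $\pi$. If equality holds, the triangle bounds a Euclidean triangle.
\item[(b)] If two asymptotic rays leave the ends of a segment at positive angles summing to $\pi$, they bound a Euclidean half-strip.
\item[(c)] Two complete geodesics with the same endpoints bound a Euclidean strip.
\item[(d)] Exactly one ray joins a given point to a given point at infinity.
\end{itemize}

A \emph{collar} of width $\epsilon$ for a ray in $X_2$ is a local isometry from $[0,\infty)\times[0,\epsilon]$ into the regular part of $X_2$ whose bottom edge is the ray. A line is \emph{collared} if one of its subrays, in either direction, has a collar. Much more than the next lemma is known for smooth surfaces \cite{RH,CS,RRW}, and \cite{Con} derives a version of it from an argument of Cao and Xavier. For our purposes Lebesgue's density theorem is enough.

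\begin{lem}\label{lem:collar}
Almost no line of $X_2$ is collared.
\end{lem}

\begin{proof}
Fix $\epsilon>0$ and a regular point $p$. Let $E$ be the set of directions at $p$ whose ray has a collar of width $\epsilon$ on its left. By Fubini's theorem and symmetry, it suffices to show that $E$ is null.

Suppose not, and let $N\ge3$. Near a density point of $E$ there are $N$ consecutive arcs of directions, of some common length $\delta<1/N$, each of which meets $E$. Choose $v_1,\dots,v_N\in E$ in these arcs, in counterclockwise order. The sector of radius $\epsilon/(2\delta)$ between $v_j$ and $v_{j+1}$ has angle at most $2\delta$, so it fits in the collar of $v_j$. Hence $\exp_p$ is a local isometry on the whole sector of this radius between $v_1$ and $v_N$.

That sector has angle at least $(N-2)\delta$, so it contains a disc of radius $(N-2)\epsilon/16$. Thus $X_2$ contains arbitrarily large flat balls without cone points. A large enough ball covers $S$, and this contradicts Gauss--Bonnet.
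\end{proof}

By (c), an uncollared line of $X_2$ is determined by its endpoints. By Lemma \ref{lem:collar} and Proposition \ref{prop:currents}, almost every line $\ell$ of $X_1$ has the same endpoints as such a line.

\begin{defn}
For these $\ell$, let $\phi\ell$ be the uncollared line of $X_2$ with $\partial(\phi\ell)=\partial\ell$.
\end{defn}

The map $\phi$ is measurable, because an injective Borel map has a Borel inverse. It commutes with $\Gamma$ and with reversal, and $\phi_*\lambda_1=\lambda_2$. We do not need it to be injective, which is why strips in $X_1$ play no role.

By (d), the lines of $X_2$ with a prescribed endpoint form a null set. The same then holds in $X_1$. So, given $\ell$, almost every line $m$ shares no endpoint with $\ell$, and $(*)$ applies to both $(\ell,m)$ and $(\phi\ell,\phi m)$.

\section{Preservation of angles}\label{sec:angles}

Let $\theta\cdot v$ be the rotation of a unit vector $v$ by $\theta\in(0,\pi)$. Following Otal, we set
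\[
\theta'(v,\theta)=\angle(\phi\ell_v,\phi\ell_{\theta\cdot v}).
\]
This is defined for almost every $(v,\theta)$ and is $\Gamma$-invariant. Integrals in $v$ will be over the unit tangent bundle of the regular part of $(S,g_1)$.

\begin{prop}\label{prop:angles}
We have $\theta'(v,\theta)=\theta$ for almost every $(v,\theta)$.
\end{prop}

The two ingredients are versions of Propositions 6 and 7 of \cite{Ota}.

\begin{lem}\label{lem:triangle}
Let $m_0,m_1,m_2$ be lines of $X_2$ such that $m_k$ crosses $m_j$ positively for $j<k$. Then
\[
\angle(m_0,m_1)+\angle(m_1,m_2)\le\angle(m_0,m_2).
\]
If equality holds, the lines are concurrent or bound a Euclidean triangle.
\end{lem}

\begin{proof}
Concurrent lines give equality. Otherwise the lines form a triangle with angles $\angle(m_0,m_1)$, $\angle(m_1,m_2)$ and $\pi-\angle(m_0,m_2)$, and (a) applies.
\end{proof}

\begin{lem}\label{lem:distribution}
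For every Borel function $F\ge0$ on $(0,\pi)$,
\[
\iint F(\theta')\sin\theta\,d\theta\,dv=\iint F(\theta)\sin\theta\,d\theta\,dv .
\]
\end{lem}

\begin{proof}
Let $C_i\subset\mathscr L_i\times\mathscr L_i$ be the set of positively crossing pairs. In the coordinates $(v,\theta)\mapsto(\ell_v,\ell_{\theta\cdot v})$, the measure $\lambda_i\times\lambda_i$ on $C_i$ is $\sin\theta\,d\theta\,dv$, by \eqref{eq:liouville}. By $(*)$, the preimage of $C_2$ under $\phi\times\phi$ is $C_1$, up to a null set. This map preserves measure and is equivariant, so it pulls a fundamental domain for $\Gamma$ back to a fundamental domain. The left side therefore equals $V_2\int_0^\pi F(\theta)\sin\theta\,d\theta$, where $V_i$ is the total Liouville volume of $(S,g_i)$. Taking $F=1$ shows that $V_1=V_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:angles}]
Put $h(\theta)=\int(\theta'(v,\theta)-\theta)\,dv$. Since $\phi$ commutes with reversal, and by Lemma \ref{lem:triangle}, almost everywhere we have
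\[
\theta'(\theta\cdot v,\pi-\theta)=\pi-\theta'(v,\theta),\qquad
\theta'(v,\theta)+\theta'(\theta\cdot v,\theta)\le\theta'(v,2\theta),
\]
the second for $\theta<\pi/2$. Rotations preserve $dv$, so $h(\pi-\theta)=-h(\theta)$ and $2h(\theta)\le h(2\theta)$. Hence
\[
2\int_0^{\pi/2}h\;\le\;\frac12\int_0^\pi h\;=\;0 .
\]

Now take $F(\theta)=|\log\tan(\theta/2)|$. Then $F(\theta)\sin\theta$ is integrable and
\[
F'(\theta)\sin\theta=\operatorname{sgn}(\theta-\pi/2).
\]
In particular $F'$ is strictly increasing, so $F$ is strictly convex. By convexity and Lemma \ref{lem:distribution},
\[
0\le\iint\bigl[F(\theta')-F(\theta)-F'(\theta)(\theta'-\theta)\bigr]\sin\theta\,d\theta\,dv
=2\int_0^{\pi/2}h\le0 .
\]
So the bracket vanishes almost everywhere, and strict convexity gives $\theta'=\theta$.
\end{proof}

\section{Constructing the isometry}\label{sec:isometry}

\begin{prop}\label{prop:slide}
For almost every line $\ell$ of $X_1$, the lines $\ell$ and $\ell'=\phi\ell$ have arclength parametrizations with the following property. For almost every line $m$ crossing $\ell$, if $m$ passes through $\ell(t)$ then $\phi m$ passes through $\ell'(t)$.
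\end{prop}

\begin{proof}
Start with any parametrizations. By reversal, it suffices to consider positive crossings. Let $m(t,\theta)$ be the line crossing $\ell$ at $\ell(t)$ with angle $\theta$. By Proposition \ref{prop:angles} and Fubini's theorem, almost every $\ell$ has these two properties:
\begin{itemize}
\item for almost every $(t,\theta)$, the line $\phi m(t,\theta)$ crosses $\ell'$ at angle $\theta$, say at the point $\ell'(T(t,\theta))$;
\item for almost every $(t,\theta_1,\theta_2)$ with $\theta_1<\theta_2$, the line $\phi m(t,\theta_2)$ crosses $\phi m(t,\theta_1)$ at angle $\theta_2-\theta_1$.
\end{itemize}
We discard the null set of lines sharing an endpoint with $\ell$. Since $\phi_*\lambda_1=\lambda_2$, the map $(t,\theta)\mapsto(T,\theta)$ preserves $\sin\theta\,d\theta\,dt$. So for almost every $\theta$, the map $T(\cdot,\theta)$ preserves Lebesgue measure.

This map is also nondecreasing. Indeed, let $m_j=m(t_j,\theta)$, and suppose that $T(t_1,\theta)<T(t_2,\theta)$. The lines $\phi m_1$ and $\phi m_2$ cross $\ell'$ at the same angle, so they are disjoint by (a). They are uncollared, so they have no common endpoint by (b). Thus $\phi m_2$ lies to the right of $\phi m_1$, and by $(*)$, $m_2$ lies to the right of $m_1$. This means that $t_1<t_2$.

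A nondecreasing map of $\R$ that preserves Lebesgue measure is almost everywhere a translation. Hence
\[
T(t,\theta)=t+c(\theta)\quad\text{almost everywhere.}
\]

Suppose that $c$ is not almost everywhere constant. Then we can choose $\theta_1<\theta_2$ with $c(\theta_1)\ne c(\theta_2)$ such that all of the above holds for almost every $t$. For such $t$, the lines $\ell'$, $\phi m(t,\theta_1)$ and $\phi m(t,\theta_2)$ give equality in Lemma \ref{lem:triangle}. They therefore bound a Euclidean triangle whose base runs along $\ell'$ between $t+c(\theta_1)$ and $t+c(\theta_2)$. Its shape, and the side of $\ell'$ on which it lies, do not depend on $t$. As $t$ varies, these triangles sweep out a collar of $\ell'$. But $\ell'$ is uncollared. So $c$ is constant, and we shift the parameter on $\ell'$ to make it $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $x\in X_1$ and $x'\in X_2$, write $x\sim x'$ if $H_1(x)=\phi^{-1}H_2(x')$ up to a null set. This relation is $\Gamma$-invariant. By \eqref{eq:crofton} and $\phi_*\lambda_1=\lambda_2$,
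\begin{equation}\label{eq:isometry}
x\sim x'\ \text{ and }\ y\sim y'\quad\Longrightarrow\quad d_1(x,y)=d_2(x',y').
\end{equation}

We claim that $\ell(t)\sim\ell'(t)$ for all $t$, whenever $\ell$ is as in Proposition \ref{prop:slide}. Almost every line $m$ is of one of two kinds.
\begin{itemize}
\item It misses $\ell$. Then by $(*)$, $\ell$ lies on the same side of $m$ as $\ell'$ does of $\phi m$.
\item It crosses $\ell$. Then $\phi m$ crosses $\ell'$ in the same direction and at the same parameter.
\end{itemize}
In both cases $\ell(t)$ is on the left of $m$ exactly when $\ell'(t)$ is on the left of $\phi m$. This proves the claim.

Every nonempty open set in $X_1$ or $X_2$ is met by a set of lines of positive measure. So the claim shows that $\sim$ has dense domain and dense range. By \eqref{eq:isometry}, it extends to a $\Gamma$-equivariant isometry of $X_1$ onto $X_2$. This descends to an isometry $(S,g_1)\to(S,g_2)$ that acts trivially on $\pi_1(S)$. Such a homeomorphism is homotopic to the identity, and hence isotopic to it \cite{Eps}.
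\end{proof}

\end{document}
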